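# An Optimal Spin-1/2 Weave for Kinematical Loop Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian weave of Corichi and Reyes was designed to be peaked on the flat connection while being dominated by the fundamental representation. It controls only microscopic holonomies, and the dominance is lost as the peak is sharpened. For a slowly varying metric and an arbitrary connection, we construct a gauge invariant spin network with spin 1/2 on *every* edge that reproduces areas, volumes and the coarse-grained holonomies of macroscopic loops. At resolution $\epsilon$, the holonomy error on a loop of length $L$ is $O(\ell^2L^{1/2}\epsilon^{-5/2})$, where $\ell$ is of the order of the Planck length. We prove that no state with comparable areas does better, whatever its spins and whatever gauge covariant rule defines the lattice holonomies. The optimal joint accuracy in resolution and holonomy is $(\ell/L)^{4/7}$, and the fundamental representation alone attains it.

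## I. Introduction

In loop quantum gravity, area and volume are carried by the edges and vertices of spin networks [1, 2]. Weave states [3, 4] assemble a smooth 3-metric from these quanta. The usual weaves are eigenstates of geometric operators, and for that reason they are generally expected to be completely spread in the connection.

Arnsdorf and Gupta [5] proposed a weave that is also peaked on the flat connection. Corichi and Reyes [6] refined it by scattering pairs of touching circles $\alpha,\beta$ through space, each with wave function

$$g\propto\exp\left[-\lambda^2(\mathrm{Tr}\,h_\alpha h_\beta-2)^2\right].$$

Their main claim is that the fundamental representation dominates this state for any $\lambda$. Two things limit the result. First, only the product $h_\alpha h_\beta$ of each pair is controlled, so no macroscopic loop has a peaked holonomy. Second, the dominance was found numerically for $\lambda<1$ and does not survive a sharp peak. As $\lambda\to\infty$, $g/\int g$ tends to the delta function at the identity. The ratio of the spin-$j$ coefficient to the spin-1/2 coefficient then tends to $(2j+1)/2$, so the weight of the fundamental representation tends to zero.

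Other constructions meet part of the goal. Arnsdorf [7] approximated Wilson loops on a collection of separate loops and left open their combination with a geometric weave. Varadarajan and Zapata [8] showed that no state approximates the holonomies of all loops, so that a lattice adapted to the state is needed. Coherent states on a lattice [9–11] are peaked on holonomies and fluxes, but need large spins. On a cubic lattice they misestimate the areas of slanted surfaces, which is the staircase problem [10]. For the complexifier states, other valences misestimate volumes [12]. Random graphs remove the directional bias from areas [13].

Here we construct one spin network that approximates areas, volumes and holonomies together, for curved as well as flat data. It uses the standard area and volume operators and contains only the fundamental representation. It is an exact area eigenstate, with the connection stored in its intertwiners. We also prove a matching lower bound on the holonomy error of *all* states. To our knowledge neither result was available. Earlier estimates of the best lattice spacing [10] concern a particular family of states.

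Several tools are borrowed. Averaging parallel transports over many paths is standard in lattice gauge theory [14]. Phase estimation with cat states of doubling size comes from [15, 16]. It is known that $M$ spins can transmit a frame with error $1/M$ under unrestricted measurements [17], whereas here only holonomies are measured. We impose gauge invariance with a quantum reference system [18], realized by loops at the vertices as in [19]. The lower bound combines a Heisenberg-type estimate (compare [20, 21]) with a perimeter-type accumulation of errors (compare [22] and Sec. 3.1 of [8]).

Section II fixes notation. Section III states the results, builds the weave and proves its optimality. Section IV discusses what remains open.

## II. Preliminaries

Space is $\mathbb R^3$. We set $\ell^2=8\pi\gamma\ell_P^2$, where $\gamma$ is the Immirzi parameter. The letters $c,C$ denote positive numerical constants that may change from line to line. The holonomy of an edge from $x$ to $y$ transforms as $h\mapsto g_xhg_y^{-1}$.

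**States.** The states on a finite graph with $E$ edges form $L^2(SU(2)^E)$, and the kinematical Hilbert space $\mathcal H$ is the completion of the union of these spaces. The spin-1/2 functions on an edge are spanned by $\sqrt2\langle\phi|h|\phi'\rangle$ with $\phi,\phi'\in\mathbb C^2$. Schur orthogonality identifies them isometrically with $\overline{\mathbb C^2}\otimes\mathbb C^2$, with one factor at each end of the edge.

The states with spin 1/2 on every edge therefore form a tensor product over vertices. A spin network is a choice of an invariant unit vector, the intertwiner, in each factor. On an infinite, locally finite graph, such a choice assigns consistent density matrices to all finite sets of edges. This defines all local expectation values, which is what the GNS construction of [5] requires. By a *state* we mean a unit vector of $\mathcal H$, or a consistent family of density matrices on a locally finite graph.

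**Geometric operators** [1, 2]. If a surface $S$ avoids the vertices and is transverse to the edges, then

$$\hat A_S=\ell^2\sum_{p}\sqrt{\hat j_p(\hat j_p+1)},\tag{2.1}$$

where $p$ runs over the crossings. A spin-1/2 crossing contributes $a_0=\sqrt3\,\ell^2/2$.

The volume of a region is a sum of vertex operators $\hat V_x$. Put $\hat q_{IJK}=\epsilon_{ijk}J^i_IJ^j_JJ^k_K$ for three distinct edge ends at $x$. Up to a numerical factor, $\hat V_x$ is either

$$\ell^3\Big(\sum|\hat q_{IJK}|\Big)^{1/2}\qquad\text{or}\qquad\ell^3\Big|\sum\varepsilon_{IJK}\,\hat q_{IJK}\Big|^{1/2},$$

where $\varepsilon_{IJK}$ is the orientation of the three tangents. Our results hold for both versions, because they use only two properties:

- $\hat V_x$ vanishes at bivalent vertices, and $\|\hat V_x\|\le C\ell^3d^{3/2}$ at a vertex with $d$ ends of spin 1/2.
- On the invariant vectors of four such ends, $\hat q_{123}=-\hat q_{124}=\hat q_{134}=-\hat q_{234}$ has eigenvalues $\pm\sqrt3/4$. So $\hat V_x$ is a number. It is unchanged by invertible linear maps of the tangents, and it is positive when they point to the corners of a tetrahedron surrounding $x$.

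**Rotations.** Let $R:SU(2)\to SO(3)$ be the adjoint representation, and let $\mathrm{Rot}(\vec b)=R(e^{i\vec b\cdot\vec\sigma/2})$. Write $|N|\in[0,\pi]$ for the angle of a rotation $N$, and $\|\cdot\|$ for the operator norm. Then $|N^{-1}N'|$ is a bi-invariant distance, and

$$\|N-1\|\le|N|,\qquad \frac4{\pi^2}|N|^2\le3-\mathrm{Tr}\,N\le|N|^2.\tag{2.2}$$

For a smooth connection with curvature $F$, a loop of length $l$ has a holonomy of angle at most $Cl^2\sup|F|$.

We also use Hoeffding's inequality [23]. The average of $K$ independent variables in $[-1,1]$ deviates from its mean by more than $t$ with probability at most $2e^{-Kt^2/2}$.

## III. Approximating a metric and a connection

We first say what it means to approximate a connection and state the results. We then treat a single lattice link, assemble the weave, and prove the lower bound.

### A. General framework

Following [8], we probe the connection on a lattice, but we allow each link to consist of many paths. A **blocking at resolution $\epsilon$** consists of the following data.

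1. For each $v\in\mathbb Z^3$ there is a *node* $x_v$ within $\epsilon/4$ of $\epsilon v$.
2. For each *link* $e=(v,v')$, with $v'=v+\mathbf e_a$, there is a finite nonempty family of simple piecewise analytic paths from $x_v$ to $x_{v'}$. These *strands* stay within $3\epsilon$ of $\epsilon v$. No two strands, of the same or different links, share a segment.
3. For each link there is a *rule*, meaning a measurable $SO(3)$-valued function of its strand holonomies such that

$$U_e(gh_1g',\dots,gh_Mg')=R(g)\,U_e(h_1,\dots,h_M)\,R(g').\tag{3.1}$$

For a lattice path $\alpha$, let $U_\alpha$ be the ordered product of the $U_e^{\pm1}$ along it. It acts as a multiplication operator. Ordinary lattice holonomies are the case of one strand per link.

Call a rule *faithful* if, whenever all the $R(h_k)$ lie within $\eta$ of a rotation $N$, the value $U_e$ lies within $C\eta$ of $N$. Suppose the strands have length $O(\epsilon)$. Then on any smooth connection a faithful rule returns the holonomy of the segment $[x_v,x_{v'}]$ up to $O(\epsilon^2\sup|F|)$, as a lattice approximant should.

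We use $SO(3)$ because the probability density of a spin-1/2 state is even in each holonomy. On $\mathbb R^3$, the $SO(3)$ holonomies still determine a smooth connection up to gauge.

Given a classical connection $A$, let $R_\alpha\in SO(3)$ be its holonomy along the polygon through the nodes of $\alpha$. For closed $\alpha$ define

$$\delta_\alpha^2=\big\langle(|U_\alpha|-|R_\alpha|)^2\big\rangle.$$

This quantity is gauge invariant. It bounds both the bias and the dispersion of the Wilson loop $\mathrm{Tr}\,U_\alpha=1+2\cos|U_\alpha|$.

Below, $|S|_q$ and $|D|_q$ denote classical area and volume, and an overline denotes the average over a random graph.

**Theorem 1.** *Let $q$ be a smooth metric with eigenvalues in $[1/4,4]$ and $|\partial q|\le1/L$. Let $A$ be any smooth $SU(2)$ connection, and let $C\ell\le\epsilon\le L/C$. There is a random graph $\Gamma$ containing a blocking at resolution $\epsilon$, whose strands have length at most $4\epsilon$ and whose rule is faithful and independent of $q$ and $A$. It carries a gauge invariant spin network $\mathcal W$, with spin 1/2 on every edge, that has the following properties.*

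*(a) For almost every $\Gamma$, and every closed lattice path $\alpha$ that traverses each link $e$ exactly $d_e$ times,*

$$\delta_\alpha^2\le C\,(\ell/\epsilon)^4\sum_ed_e^2.$$

*(b) Let $S$ be a compact surface that meets almost every line in at most $\kappa$ points. Almost surely $\mathcal W$ is an eigenstate of $\hat A_S$, and its eigenvalue $A_S$ obeys*

$$\overline{(A_S-|S|_q)^2}\le C\kappa\epsilon^2|S|_q+C(\epsilon/L)^2|S|_q^2.$$

*For constant $q$ the second term is absent and $\overline{A_S}=|S|_q$.*

*(c) For every bounded region $D$,*

$$\overline{\langle\hat V_D\rangle}=|D|_q,\qquad\overline{\langle(\hat V_D-|D|_q)^2\rangle}\le C\epsilon^3|D|_q.$$

The weave conditions of [5, 6] average over placements of $S$ and $D$ in one graph. Fix any distribution of placements. By Fubini's theorem and Markov's inequality, at least half of our graphs satisfy both mean square bounds in that sense, with $C$ replaced by $4C$.

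For a simple loop with $L/\epsilon$ links, (a) gives $\delta_\alpha^2\le C\ell^4L/\epsilon^5$. This cannot be improved.

**Theorem 2.** *Take any state and any blocking at resolution $\epsilon\le L/20$. Let $S_t$ be the square $\{x^1=t\}\cap[0,L]^3$, and suppose that*

$$\frac1L\int_0^L\langle\hat A_{S_t}\rangle\,dt\le bL^2.$$

*Then some simple lattice loop $\alpha$, with at most $L/\epsilon$ links and enclosing at most $L/\epsilon$ plaquettes, satisfies*

$$\big\langle|U_\alpha|^2\big\rangle\ge c\min\left\{1,\ \frac{L/\epsilon}{(1+b\epsilon^2/\ell^2)^2}\right\}.$$

Nothing is assumed here about the spins, the graph, the correlations, gauge invariance or faithfulness.

**Corollary 3.** *Let $q$ be as in Theorem 1, and suppose that $|F|\le L^{-2}$ and $L\ge C\ell$.*

*(i) Choose $\epsilon=\ell^{4/7}L^{3/7}$. Consider any closed curve of length at most $\kappa L$ that has length at most $\kappa r$ in every ball of radius $r$. Its holonomy angle is reproduced in $\mathcal W$, by a nearby lattice path, with root mean square error $O(\kappa(\ell/L)^{4/7})$. Areas of order $L^2$ and volumes of order $L^3$ have relative errors $O(\sqrt\kappa\,(\ell/L)^{4/7})$ and $O((\ell/L)^{6/7})$.*

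*(ii) For any state that overestimates the areas of the $S_t$ by at most a factor of two, and any blocking with $\epsilon\le L/20$,*

$$\epsilon/L+\max_\alpha\delta_\alpha\ge c\,(\ell/L)^{4/7}.$$

*The maximum runs over simple lattice loops with at most $L/\epsilon$ links.*

### B. A sharp holonomy from spin-1/2 strands

For a unit vector $\phi\in(\mathbb C^2)^{\otimes M}$, define the normalized function

$$\psi_\phi(h_1,\dots,h_M)=2^{M/2}\langle\phi|h_1\otimes\dots\otimes h_M|\phi\rangle.$$

**Lemma 4.** *For every integer $P\ge1$ there are an even $M$ with $2^P\le M\le C2^P$, a unit vector $\phi$ and a faithful rule $U$ such that, under the probability density $|\psi_\phi|^2$,*

$$\Delta^2:=\mathbb E|U|^2\le C/M^2,\qquad\|\mathbb EU-1\|\le\Delta^2/2.$$

*All constants are independent of $P$.*

**The state.** A *pointer* along $\mathbf e_3$ is one strand with vector $|+\rangle$. A *cat* of even size $m$ along $\mathbf e_3$ is a group of $m$ strands with vector

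$$\phi_m=\big(|+\rangle^{\otimes m}+|-\rangle^{\otimes m}\big)/\sqrt2.$$

Pointers and cats along $\mathbf e_1$ and $\mathbf e_2$ are obtained by applying powers of an element of $SU(2)$ that permutes the axes cyclically.

For each of the three axes take $2^P$ pointers. For each axis and each *level* $r=1,\dots,P$, take $K_r=4096(P-r+1)$ cats of size $2^r$. Let $\phi$ be the tensor product of all of these. Since $\sum_r(P-r+1)2^r\le2^{P+2}$, the number $M$ of strands is as claimed.

Under $|\psi_\phi|^2$, the pointers and cats are independent. A pointer along $\mathbf e_a$ has density $1+R(h)_{aa}$. Every cat vector is an eigenvector of each $(i\sigma_b)^{\otimes m}$. Hence the whole law is invariant under conjugating all the $h_k$ by $i\sigma_b$.

**The rule.** It has two stages. In the first, let $B_a$ be the average of $R(h_k)$ over the pointers along $\mathbf e_a$, and let $B=B_1+B_2+B_3$. If $\det B\le0$, put $U=R(h_1)$ and stop. Otherwise set

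$$U^0=B(B^TB)^{-1/2}\in SO(3).$$

If the largest eigenvalue of some $B_aB_a^T$ is degenerate, put $U=U^0$ and stop. Otherwise let $n_a$ be a unit eigenvector for that eigenvalue.

The second stage corrects $U^0$. For $y=R(h)$ and a unit vector $n$, let $z=\langle+_n|h|+_n\rangle$, where $|+_n\rangle$ has spin up along $n$. Put $\zeta_n(y)=z/\bar z$, or $1$ if $z=0$. This does not depend on the sign of $h$, and $\zeta_{-n}=\overline{\zeta_n}$.

Set $y_k=R(h_k)(U^0)^{-1}$. For each cat of level $r$ along $\mathbf e_a$, form the product $\prod_k\zeta_{n_a}(y_k)$ over its strands. Let $Z_{a,r}$ be the average of these $K_r$ products. Starting from $\beta_{a,0}=0$, define

$$\beta_{a,r}=\beta_{a,r-1}+2^{-r}\,\mathrm{Arg}\big(Z_{a,r}\,e^{-i2^r\beta_{a,r-1}}\big),\tag{3.2}$$

$$U=\mathrm{Rot}\Big(\sum_a\beta_{a,P}\,n_a\Big)\,U^0.$$

Here $\mathrm{Arg}$ is the principal argument, set to zero on $(-\infty,0]$.

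Reversing $n_a$ reverses $\beta_{a,P}$, so $U$ is well defined. Under $h_k\mapsto gh_kg'$ we have $U^0\mapsto R(g)U^0R(g')$ and $n_a\mapsto R(g)n_a$, and each $y_k$ is conjugated by $R(g)$. The $Z_{a,r}$ are therefore unchanged, and (3.1) holds. It also holds in the two cases where the rule stops early.

**Faithfulness.** By covariance we may take $N=1$, and we may assume that $\eta$ is small. Then $\det B>0$ and $|U^0|\le C\eta$, so $|\arg\zeta_{n_a}(y_k)|\le|y_k|\le C_0\eta$.

As long as $2^rC_0\eta<\pi/4$, induction in (3.2) gives $\beta_{a,r}=2^{-r}\mathrm{Arg}\,Z_{a,r}$, which has modulus at most $C_0\eta$. The later steps have size at most $\pi2^{-r}$ and add up to at most $8C_0\eta$. Hence $|U|\le C\eta$.

**Accuracy of the first stage.** Schur orthogonality gives $\mathbb EB_a=\frac13\mathbf e_a\mathbf e_a^T$. Now let $\eta=\max_a\|B_a-\mathbb EB_a\|$. Hoeffding's inequality, applied to the 27 matrix entries, gives

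$$\Pr[\eta>t]\le54\,e^{-2^Pt^2/18}.\tag{3.3}$$

There is a small constant $\eta_0$ such that, for $\eta\le\eta_0$, the rule does not stop early. The polar factor and the simple eigenvectors then depend smoothly on the $B_a$. With suitable signs for the $n_a$,

$$U^0=\mathrm{Rot}(\vec\omega),\qquad|\vec\omega|\le\min\{C\eta,\pi/6\},\qquad|n_a-\mathbf e_a|\le C\eta.$$

**Accuracy of the second stage.** Condition on the pointers, with $\eta\le\eta_0$. By cyclic symmetry it suffices to treat $a=3$. Choose $f\in SU(2)$ within $C\eta$ of the identity such that $n_3=R(f)\mathbf e_3$. Then

$$\zeta_{n_3}(y_k)=\zeta_{\mathbf e_3}\big(R(g_1h_kg_2)\big),\qquad g_1=f^{-1},\quad g_2=e^{-i\vec\omega\cdot\vec\sigma/2}f.$$

Write elements of $SU(2)$ as $\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix}$. The Haar measure is invariant under separate phase rotations of $z$ and $w$. The integral $2\int\overline{h_{ij}}\,(z/\bar z)\,h_{kl}\,dh$ therefore vanishes unless $h_{ij}=z$ and $h_{kl}=\bar z$, in which case it equals 1.

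For a cat of size $m$, substitute $h_k\mapsto g_1^{-1}h_kg_2^{-1}$ and apply this on each strand. The mean of the product of phases is $\overline{c_+}\,c_-$, where

$$c_\pm=\langle g_1^{\otimes m}\phi_m|\pm\cdots\pm\rangle\,\langle\pm\cdots\pm|(g_2^{-1})^{\otimes m}\phi_m\rangle.$$

Let $z_i,w_i$ be the entries of $g_i$. Since $m$ is even, this gives

$$\mathbb E[Z_{3,r}\mid\text{pointers}]=\tfrac14\,(z_1^m+w_1^m)^2\,(z_2^m+\bar w_2^{\,m})^2,\qquad m=2^r.$$

The terms of first order in $f$ cancel in $z_1z_2$, so $z_1z_2=e^{-i\omega_3/2}+O(\eta^2)$. Also $|z_i|\le1$ and $|w_i|^m\le|w_i|^2\le C\eta^2$. For each axis we conclude that

$$\Big|\mathbb E[Z_{a,r}\mid\text{pointers}]-\tfrac14e^{-i2^r\omega_a}\Big|\le C_12^r\eta^2.\tag{3.4}$$

Call level $r$ *good* if $\eta\le\eta_0$, if $C_12^r\eta^2\le1/16$, and if each $Z_{a,r}$ is within $1/16$ of its conditional mean. We apply (3.3), and Hoeffding's inequality to the real and imaginary parts of the $Z_{a,r}$ with $t=1/32$. This gives

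$$\Pr[\text{level }r\text{ is bad}]\le Ce^{-c2^{P-r}}+12e^{-2(P-r+1)}.\tag{3.5}$$

At a good level, (3.4) shows that $Z_{a,r}e^{i2^r\omega_a}$ is within $1/8$ of $1/4$. Its argument $\theta$ therefore has $|\theta|\le\pi/6$.

Suppose that $|\beta_{a,r-1}+\omega_a|\le\frac\pi62^{-(r-1)}$, which holds for $r=1$. Then the argument in (3.2) equals $\theta-2^r(\beta_{a,r-1}+\omega_a)$, since this has modulus at most $\pi/2$. So $\beta_{a,r}+\omega_a=2^{-r}\theta$, and the hypothesis passes to the next level.

Let $r_*$ be the first bad level, or $P+1$ if there is none. Suppose that $r_*\ge2$. The steps from $r_*$ onward add up to at most $2\pi2^{-r_*}$, so $|\beta_{a,P}+\omega_a|\le C2^{-r_*}$. Since level $r_*-1$ is good, we also have $\eta^2\le C2^{-r_*}$. Therefore

$$\sum_a\beta_{a,P}\,n_a+\vec\omega=\sum_a(\beta_{a,P}+\omega_a)\,n_a-\sum_a\omega_a(n_a-\mathbf e_a)=O(2^{-r_*}).$$

As $\mathrm{Rot}$ is Lipschitz, $|U|\le C2^{-r_*}$. This bound is trivial for $r_*=1$. Since $4e^{-2}<1$, (3.5) now gives

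$$\Delta^2\le C4^{-P}+C\sum_{r=1}^P4^{-r}\Pr[\text{level }r\text{ is bad}]\le C4^{-P}.$$

Finally, covariance and the conjugation symmetry of the law show that $\mathbb EU$ commutes with the three rotations $R(i\sigma_b)$. It is therefore diagonal. Each diagonal entry of $U$ lies between $1-|U|^2/2$ and 1, so $\|\mathbb EU-1\|\le\Delta^2/2$. ∎

### C. The spin-1/2 weave

We now prove Theorem 1. Take the largest $P$ for which $M\le c_1\epsilon^2/\ell^2$, where $c_1$ is a small constant fixed below. For $\epsilon\ge C\ell$ this gives $M\ge c\,\epsilon^2/\ell^2$.

**The lattice.** Choose each node $x_v$ uniformly in the ball of radius $\epsilon/4$ about $\epsilon v$. Give each link $(v,v')$ a family of $M$ strands, each made of two straight segments $x_v\to y\to x_{v'}$. Attach to each node $3M$ closed quadrilaterals $x_v\to y\to y'\to y''\to x_v$. All the corners $y,y',y''$ are uniform in the ball of radius $\epsilon$ about $\epsilon v$, and all choices are independent. Almost surely the segments meet only where prescribed.

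**The intertwiners.** Let $\bar h_e$ be the holonomy of $A$ along $[x_v,x_{v'}]$. Consider first the function

$$\Phi=\prod_e\psi_\phi(\bar h_e^{-1}h_{e,1},\dots,\bar h_e^{-1}h_{e,M}),$$

which is not gauge invariant. Each factor is a product of a vector at the initial ends of its strands and a vector at their final ends. Hence $\Phi=\bigotimes_v\Phi_v$, where $\Phi_v$ lies in the space $\mathcal K_v$ of the $6M$ strand ends at $x_v$. Define

$$\rho_v=\int_{SU(2)}dg\;g|\Phi_v\rangle\langle\Phi_v|g^{-1}.$$

The attached quadrilaterals supply another $6M$ ends, which carry a representation equivalent to $\overline{\mathcal K_v}$. So the full space at $x_v$ is the space of Hilbert–Schmidt operators on $\mathcal K_v$, with $SU(2)$ acting by conjugation.

The operator $\iota_v=\rho_v^{1/2}$ is an invariant unit vector in this space, and its reduced state on $\mathcal K_v$ is $\rho_v$. We take it as the intertwiner of $\mathcal W$ at $x_v$.

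**Proof of (a).** The reduced state of the strands is $\bigotimes_v\rho_v$, which is the average of $|\Phi\rangle\langle\Phi|$ over gauge transformations. By (3.1), the link variables therefore have the same joint law as

$$U_e=R(g_v)\,R(\bar h_e)\,N_e\,R(g_{v'})^{-1}.\tag{3.6}$$

Here the $g_v$ are Haar distributed and the $N_e$ are independent copies of the variable $U$ in Lemma 4. Let $\tilde U_\alpha$ be the product along $\alpha$ with all the $g_v$ omitted. For closed $\alpha$ it is conjugate to $U_\alpha$.

Replace the $N_e$ by 1, one link at a time. If $N_e^{\pm1}$ occurs $d$ times, telescoping the product twice expresses the change as $d$ terms linear in $N_e^{\pm1}-1$, plus a remainder of norm at most $\binom d2|N_e|^2$. The coefficients of the linear terms are rotations independent of $N_e$. By Lemma 4, the mean changes by at most $d\Delta^2/2+\binom d2\Delta^2=d^2\Delta^2/2$.

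Thus $\|\mathbb E\tilde U_\alpha-R_\alpha\|\le\frac12\Delta^2\sum_ed_e^2$. By (2.2),

$$\delta_\alpha^2\le\mathbb E|R_\alpha^{-1}\tilde U_\alpha|^2\le\frac{\pi^2}4\Big(3-\mathrm{Tr}\,R_\alpha^{-1}\mathbb E\tilde U_\alpha\Big)\le\frac{3\pi^2}8\,\Delta^2\sum_ed_e^2.$$

Since $\Delta^2\le C(\ell/\epsilon)^4$, this proves (a). The remaining parts of $\Gamma$ will be disjoint from the lattice and will not affect this estimate.

**A reference measure for areas.** The lattice is anisotropic. We complete it so that the *total* mean density of loops is exactly an isotropic one.

Let $\pi_{s,x}$ be the law of a closed quadrilateral $Q$ whose first corner is $x$ and whose other corners are independent and uniform in the $q(x)$-ball of radius $s$ about $x$. Its mean $q(x)$-perimeter is $p_0s$, for a numerical constant $p_0$. Define

$$\Lambda_s(dQ)=\frac{\sqrt{\det q(x)}}{a_0p_0s}\,dx\;\pi_{s,x}(dQ).$$

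We claim the following form of Crofton's formula, valid for $s\le L/C$:

$$a_0\int\#(Q\cap S)\,\Lambda_s(dQ)=\tfrac12|S|_q\,\big(1+O(s/L)\big).\tag{3.7}$$

The error term is absent for constant $q$.

To see this, parametrize one side as $X_t(x)=x+s\,q(x)^{-1/2}(\xi+t\xi')$, with $0\le t\le1$. The law of $(\xi,\xi')$ is independent of $x$, and $\xi'$ is isotropic. Each $X_t$ is a diffeomorphism with Jacobian $1+O(s/L)$. Changing variables from $x$ to the crossing point and the parameter $t$ gives

$$\int dx\,\sqrt{\det q(x)}\;\#\{t:X_t(x)\in S\}=\int_0^1dt\int_SdS\;\frac{\sqrt{\det q(x)}\;s\,|n\cdot q(x)^{-1/2}\xi'|}{\det DX_t(x)}.$$

Here $n$ is the Euclidean unit normal at $p\in S$, and $x=X_t^{-1}(p)$.

Averaging over $\xi'$ turns $|n\cdot q^{-1/2}\xi'|$ into $\frac12\mathbb E|\xi'|\,|q^{-1/2}n|$, and replacing $q(x)$ by $q(p)$ costs $O(s/L)$. The classical area element is $\sqrt{\det q}\,|q^{-1/2}n|\,dS$. Summing over the four sides gives (3.7).

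**Completing the areas.** Pair the strands of each link into quadrilaterals $(x_v,y,x_{v'},y')$. The lattice is then a union of quadrilaterals, $9M/2$ for each node. Their mean measure $\Lambda_{\rm lat}$ has density at most $CM\epsilon^{-12}$ on $\mathbb R^{12}$. It is supported where all corners lie within $2\epsilon$ of the first.

On that set, $\Lambda_{4\epsilon}$ has density at least $c\,\ell^{-2}\epsilon^{-10}$. So $\Lambda_{\rm lat}\le\Lambda_{4\epsilon}$ if $c_1$ is small. Add an independent Poisson process of quadrilaterals with intensity $\Lambda_{4\epsilon}-\Lambda_{\rm lat}$, each in the state $\mathrm{Tr}\,h$.

**Completing the volumes.** A node has $12M$ ends, so its volume is at most $C\ell^3M^{3/2}\le Cc_1^{3/2}\epsilon^3$. Averaged over the graph, the nodes therefore contribute a volume density $\nu_0(x)\le Cc_1^{3/2}$. Take $c_1$ small enough that $\nu_0\le\sqrt{\det q}$.

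The remaining volume comes from pairs of small loops, as in [4, 6]. A *pair at $x$* consists of two independent quadrilaterals $\alpha,\beta$ with law $\pi_{s_0,x}$, in the state $\mathrm{Tr}\,h_\alpha h_\beta$. By Section II, its mean volume $V_0$ is a positive numerical multiple of $\ell^3$, independent of $x$ and $s_0$. Add a Poisson process of pairs with density

$$\nu_1=\big(\sqrt{\det q}-\nu_0\big)/V_0.$$

Choose $s_0=V_0/(2a_0p_0)$, which is of order $\ell$. The quadrilaterals in the pairs then have mean measure $2\nu_1(x)\,dx\,\pi_{s_0,x}\le\Lambda_{s_0}$. Make up the difference with one more Poisson process of single quadrilaterals in the state $\mathrm{Tr}\,h$. This completes $\Gamma$ and $\mathcal W$.

**Proof of (b) and (c).** The mean measure of all the quadrilaterals is exactly $\Lambda_{4\epsilon}+\Lambda_{s_0}$. Almost surely $S$ avoids the vertices and corners and is transverse to the segments. So $\mathcal W$ is an eigenstate with $A_S=a_0\#(\Gamma\cap S)$, and (3.7) gives

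$$\overline{A_S}=|S|_q\,\big(1+O(\epsilon/L)\big).$$

The mean volume density is $\nu_0+V_0\nu_1=\sqrt{\det q}$, as required.

For the variances we use an elementary fact. Consider a sum of variables with values in $[0,B]$, each independent of all but a bounded number of the others. Its variance is at most $CB$ times its mean. The same holds for a sum over a Poisson process.

For the area, group the lattice quadrilaterals by their first node. Each group contributes at most $18\kappa Ma_0\le C\kappa\epsilon^2$, and it depends only on nearby random choices. Each Poisson term contributes at most $8\kappa a_0$. This proves (b).

For the volume, the state is a product over vertices, so the measured vertex volumes are independent given $\Gamma$. The law of each depends only on nearby random choices, and each is at most $C\epsilon^3$. This proves (c). ∎

### D. No state does better

We now prove Theorem 2. Only finitely many strands and loops will be involved. We may therefore work with a vector $\Psi$ on a finite graph that contains those strands. Density matrices reduce to this case by purification. General vectors of $\mathcal H$ follow by truncating the spin network expansion, which does not increase the area before normalization.

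**Step 1: a row of links with little spin.** Let $n=\lfloor L/(20\epsilon)\rfloor$. Consider the links $(v,v+\mathbf e_1)$ with

$$v_1\in\{4,6,\dots,2n+2\},\qquad v_2,v_3\in\{4,\dots,n+3\}.$$

They form $n^2$ rows of $n$ links, and their strands lie in $[0,L]^3$.

For each $v_1$, choose $t$ in the interval $\epsilon(v_1+\frac14,v_1+\frac34)$. We require that $S_t$ avoid the vertices, that it be transverse to the edges, and that $\langle\hat A_{S_t}\rangle$ be at most its average over that interval. The $n$ chosen areas add up to at most $2bL^3/\epsilon$.

Every strand of a link with this $v_1$ crosses $S_t$. Pick one crossing on each strand, let $\hat J_e$ be the sum of the spins at the crossings of link $e$, and put $J_e=\langle\hat J_e\rangle$. Distinct strands use distinct edges, so (2.1) gives

$$\ell^2\sum_eJ_e\le2bL^3/\epsilon.$$

Hence some row $e_1,\dots,e_n$ has mean spin

$$\bar J=\frac1n\sum_iJ_{e_i}\le Cb\,\epsilon^2/\ell^2.\tag{3.8}$$

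**Step 2: each plaquette fluctuates.** Let $\theta_i$ be the angle of the product of link variables around the plaquette that adjoins $e_i$ in the direction $\mathbf e_2$. We claim that

$$\Pr\left[\theta_i\ge\frac1{16(1+J_{e_i})}\right]\ge\frac14.\tag{3.9}$$

Write the holonomy of the $k$th strand of $e_i$ as $h_k=h_k'u_kh_k''$, where $u_k$ belongs to the edge containing the chosen crossing. With $g=e^{i\tau\sigma_3/2}$, consider the transformation

$$T_\tau:\quad u_k\mapsto(h_k')^{-1}g\,h_k'\,u_k.$$

It preserves the Haar measure, sends every $h_k$ to $gh_k$, and changes no other strand. By (3.1), it multiplies the plaquette holonomy, based at the start of $e_i$, on the left by $R(g)$.

These maps define a unitary group $e^{i\tau X}$. When the other edge variables are fixed, $X$ is a sum of one spin component for each $u_k$. So $X$ commutes with $\hat J_{e_i}$, and $|X|\le\hat J_{e_i}$. Hence

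$$\|e^{i\tau X}\Psi-\Psi\|^2=\langle2-2\cos\tau X\rangle\le2\tau J_{e_i}.$$

Take $\tau=1/(8(1+J_{e_i}))$. The two unit vectors are then within $1/2$ of each other, so they assign to any event probabilities that differ by at most $1/2$. By the triangle inequality, the event $\{\theta_i<\tau/2\}$ is disjoint from its preimage under $T_\tau$. Its probability is therefore at most $3/4$, which proves (3.9).

**Step 3: the fluctuations cannot cancel on all loops.** Take the rectangle of width one that runs along the row and returns on the side opposite to the chosen plaquettes. For a subset $I\subset\{1,\dots,n\}$, let $\alpha_I$ be the loop obtained by replacing each $e_i$, $i\in I$, with the other three sides of its plaquette. Each $\alpha_I$ is simple, has at most $6n$ links, and encloses at most $3n$ plaquettes.

Fix the connection, and let $\bar U$ be the average of $U_{\alpha_I}$ over all $I$. It is a product of rotations and of $n$ factors $(1+N_i)/2$ with $|N_i|=\theta_i$. So $\|\bar U\|\le1$, and

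$$\det\bar U=\prod_i\cos^2(\theta_i/2)\le\exp\Big(-\tfrac14\sum_i\theta_i^2\Big).$$

The trace is at most the sum of the singular values, so $\mathrm{Tr}\,\bar U\le2+(\det\bar U)^{1/3}$. By (2.2),

$$2^{-n}\sum_I|U_{\alpha_I}|^2\ge1-\exp\Big(-\tfrac1{12}\sum_i\theta_i^2\Big).\tag{3.10}$$

Put $w_i=1/\big(3072(1+J_{e_i})^2\big)$ and $W=\sum_iw_i$. Let $Y$ be the sum of the $w_i$ over those $i$ for which the event in (3.9) occurs. Then

$$Y\le\tfrac1{12}\sum_i\theta_i^2,\qquad0\le Y\le W,\qquad\langle Y\rangle\ge W/4.$$

By concavity, $1-e^{-Y}\ge(Y/W)(1-e^{-W})$. Taking expectations in (3.10), we find some $I$ with

$$\langle|U_{\alpha_I}|^2\rangle\ge\tfrac14(1-e^{-W}).$$

By convexity, $W\ge n/\big(3072(1+\bar J)^2\big)$. Together with (3.8), this proves Theorem 2. ∎

**Proof of Corollary 3.** For (i), mark points on the curve at arc length spacing about $\epsilon$. Move each to the nearest lattice site, and join successive sites by shortest lattice paths. The resulting path $\alpha$ has $O(\kappa L/\epsilon)$ steps and $d_e\le C\kappa$. Theorem 1(a) gives

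$$\delta_\alpha\le C\kappa\,\ell^2L^{1/2}\epsilon^{-5/2}.$$

The curve and the polygon differ by $O(\kappa L/\epsilon)$ loops of length $O(\epsilon)$, so their classical angles differ by $O(\kappa\epsilon/L)$. For the stated $\epsilon$, both errors are $O(\kappa(\ell/L)^{4/7})$. The claims about area and volume follow from Theorem 1(b) and (c).

For (ii), we may assume that $\epsilon\le\ell^{4/7}L^{3/7}$, since otherwise the term $\epsilon/L$ suffices. Theorem 2 with $b=8$ gives a loop with $\langle|U_\alpha|^2\rangle^{1/2}\ge c(\ell/L)^{4/7}$. This loop encloses at most $L/\epsilon$ plaquettes, so $|R_\alpha|\le C\epsilon/L$. Hence $\delta_\alpha+C\epsilon/L\ge c(\ell/L)^{4/7}$. ∎

## IV. Discussion and outlook

The property sought in [6] holds for $\mathcal W$ in a stronger form. The fundamental representation has weight one however narrow the peak, and the peak concerns macroscopic loops of an arbitrary connection. By (3.6), all the link variables are peaked together, up to one common gauge transformation. Theorem 2 shows that higher spins could improve the holonomy error by at most a constant factor.

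Coarse graining is necessary for this. With a single spin-1/2 strand on a link, (3.9) forces a plaquette angle of at least $1/24$ with probability at least $1/4$.

The peak does not depend on the elaborate second stage of our rule. The plain projected average $U^0$ is also faithful, and (3.3) gives $\mathbb E|U^0|^2\le C/M$. The same state is therefore peaked for plain averaging, with joint accuracy $(\ell/L)^{2/5}$. The cats are needed only to reach the optimal exponent.

Several questions remain open.

1. We have approximated areas, volumes and holonomies, but not fluxes or Poisson brackets. Because $\mathcal W$ is an area eigenstate, commutators with $\hat A_S$ have zero expectation value. It is thus a weave in the sense of [5, 6], and it does not meet the additional bracket condition of [8]. Can a spin-1/2 state meet that condition too?

2. The exponent $4/7$ is optimal for blockings as defined in Section III A, with resolution and holonomy error weighted equally. Schemes that are not organized by lattice links, or that exploit more derivatives of the connection, are not covered by Theorem 2.

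3. The holonomy bound holds for every lattice loop in almost every graph, whereas the area and volume bounds hold in mean square. A version uniform over a class of surfaces would be desirable.

4. Only the Gauss constraint has been imposed. It is not known whether the dynamics preserves a connection stored in intertwiners in this way.
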